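\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Hn}{\mathsf{H}}
\newcommand{\dq}[1]{\langle #1\rangle}

\begin{document}
\title{Degrees of Freedom of Uplink--Downlink Cellular Networks With Imprecise User-to-User Channel Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-cell network is considered in which a base station (BS) with $M_1$ antennas serves $N_1$ uplink users while a BS with $M_2$ antennas serves $N_2$ downlink users. Jeon and Suh determined its sum degrees of freedom (DoF) under perfect channel knowledge. Here the transmitters know the user-to-user channels only up to an error of variance of order $P^{-\theta}$, where $P$ is the transmit power and $\theta\in[0,1]$. Unless $\max(M_2,N_1)<\min(M_1,N_2)$, the sum DoF is determined exactly for every $\theta$. Whenever uplink--downlink operation offers a gain in this range, the gain grows linearly in $\theta$ and is complete at $\theta^*=\min\{1,N_1(M_2-N_2)/(M_1(N_1-N_2))\}$. For the remaining configurations, the mirror image of this formula is shown to be false. There, for $\theta>0$ and growing $N_2$, the sum DoF is $N_1+M_2-\Theta(N_2^{-1/\lceil1/\theta\rceil})$ if $M_1\ge N_1+M_2$, and eventually equals $M_1$ otherwise. Setting $\theta=1$ recovers the formula of Jeon and Suh for all configurations.
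\end{abstract}

\section{Introduction}
Two neighboring cells need not transmit in the same direction. Jeon and Suh \cite{JS} found the sum degrees of freedom (DoF) when one cell operates as uplink and the other as downlink, and showed that it often exceeds what conventional operation can deliver. The gain comes from interference alignment (IA) \cite{CJ} on the links from the uplink users to the downlink users, and their theorem assumes perfect channel state information (CSI) for these links.

These are the only links that touch no base station (BS), and so they are the hardest for the network to learn. In this paper the transmitters know them only with an error of variance of order $P^{-\theta}$, and we ask how the sum DoF depends on $\theta$.

\subsection{Motivating Example}
Write a configuration as $(M_1,M_2,N_1,N_2)$, where $M_1$ and $N_1$ count the BS antennas and users of the uplink cell, and $M_2$ and $N_2$ those of the downlink cell. The network $(2,3,3,2)$ of \cite{JS} has $8/3$ DoF with perfect CSI. We show that it has exactly $2+2\theta/3$ DoF in general, so any loss of precision is costly. The network $(4,5,8,4)$ has $4+\min(1,2\theta)$ DoF, so $\theta=1/2$ is as good as perfect CSI. The network $(2,1,1,K)$ has one DoF at $\theta=0$ for every $K$, yet for each $\theta>0$ its sum DoF tends to two as $K$ grows.

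\subsection{Previous Work}
The analysis of \cite{JS} has been carried over to full-duplex BSs \cite{JCL} and to one-shot linear IA with multiantenna users \cite{KJYK}, in both cases with perfect CSI. Full-duplex cells whose transmitters know nothing of the user-to-user links were studied in \cite{BDS,YJK}. For interference channels, it is known that IA based on quantized CSI retains DoF when the precision grows with $P$ \cite{TB,KV}.

The main converse tool under imprecise CSI is the aligned image set bound of Davoodi and Jafar \cite{DJ}. It has been developed into sum-set inequalities \cite{DJ2} and applied to the two-user multiantenna interference channel \cite{YDJ}. Two-user results bound our network only after the users of each cell are allowed to cooperate, which is loose already at $\theta=1$ \cite{JS}. We know of no earlier tight result for $0<\theta<1$ that accounts for the separate users.

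Our converse starts from the collision count of \cite{DJ}, but optimizes over scales, much as in the dimension profiles of \cite{FH}. This yields a description of what each downlink user must be able to decode. Our schemes build on the monomial beamformers of \cite{CJ,JS} and on the removal of lattice-valued interference, as in \cite{BPT}.

\subsection{Paper Organization}
Section \ref{sec:model} gives the model and Section \ref{sec:main} states the two theorems. They are proved in Sections \ref{sec:p1} and \ref{sec:p2}. Section \ref{sec:disc} discusses cell coordination and the open cases, and Section \ref{sec:conc} concludes.

\section{Problem Formulation}\label{sec:model}
The set of integers between $a$ and $b$ inclusive is written $[a:b]$. We put $a^+=\max(a,0)$ and $Q=\sqrt P$. The symbol $\dagger$ stands for transposition, and logarithms are binary.

\subsection{Uplink--Downlink Networks With Imprecise CSI}
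For $i\in[1:N_1]$, user $(\alpha,i)$ has a message $W_{\alpha i}$ for BS $\alpha$, which has $M_1$ antennas. BS $\beta$, which has $M_2$ antennas, has a message $W_{\beta j}$ for each user $(\beta,j)$, $j\in[1:N_2]$. Users have one antenna, and the messages are independent and uniform. We write $W_\alpha$ and $W_\beta$ for the messages of the two cells. The real-valued noiseless outputs in slot $t$ are
\begin{align}
\mathbf y_\alpha[t]&=\mathbf H_\alpha[t]\mathbf x_\alpha[t]+\mathbf G_\alpha[t]\mathbf x_\beta[t],\\
y_{\beta j}[t]&=\mathbf h_{\beta j}[t]\mathbf x_\beta[t]+\sum_{i=1}^{N_1}\big(\hat g_{ji}[t]+Q^{-\theta}\tilde g_{ji}[t]\big)x_{\alpha i}[t],
\end{align}
where $\mathbf x_\alpha=(x_{\alpha1},\dots,x_{\alpha N_1})^\dagger$ and $\theta\in[0,1]$. Every receive antenna adds independent $\mathcal N(0,1)$ noise, and every transmitter has average power at most $P$.

Let $\mathcal H$ collect $\mathbf H_\alpha,\mathbf G_\alpha,\mathbf h_{\beta j},\hat g_{ji}$ over all slots, and let $\mathcal G$ collect the errors $\tilde g_{ji}$. All these entries are independent, and each is identically distributed over time. Their densities do not depend on $P$ and are at most a constant times $(1+|u|)^{-4}$ at the point $u$. This covers Gaussian fading. Each codeword is a function of the transmitter's own messages and of $\mathcal H$. The receivers know both $\mathcal H$ and $\mathcal G$.

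\subsection{Degrees of Freedom}
Let $C_\Sigma(P)$ be the supremum of the sum rates achievable with vanishing average error probability. The sum DoF is $d_\Sigma(\theta)=\limsup_{P\to\infty}C_\Sigma(P)/\log Q$.

\section{Main Result}\label{sec:main}
Zero-forcing within a single cell achieves
\[
d_0=\max\{\min(M_1,N_1),\min(M_2,N_2)\}.
\]
Let $d_1$ be the perfect-CSI sum DoF of \cite[Theorem 1]{JS}. It exceeds $d_0$ in exactly two regimes:
\begin{align*}
\text{Regime I: }&\max(M_1,N_2)<\min(M_2,N_1),& d_1&=\min\{M_2,\;N_2+M_1(1-N_2/N_1)\},\\
\text{Regime II: }&\max(M_2,N_1)<\min(M_1,N_2),& d_1&=\min\{M_1,\;M_2+N_1(1-M_2/N_2)\}.
\end{align*}
For all other configurations, $d_1=d_0=\min\{\max(M_1,M_2),\max(N_1,N_2)\}$.

\begin{theorem}\label{thm:1}
In Regime I, for every $\theta\in[0,1]$,
\begin{equation}\label{eq:main}
d_\Sigma(\theta)=d_0+(d_1-d_0)\min\Big\{1,\frac{\theta}{\theta^*}\Big\},\qquad
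\theta^*=\min\Big\{1,\frac{N_1(M_2-N_2)}{M_1(N_1-N_2)}\Big\}.
\end{equation}
Outside Regimes I and II, $d_\Sigma(\theta)=d_0$ for every $\theta$.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:p1}.
\end{IEEEproof}

In particular, Theorem \ref{thm:1} settles every network with $M_1\le M_2$.

\begin{example}[Full Gain From Coarse CSI]
For $(M,M+1,2M,M)$ with $M\ge2$, we have $d_0=M$, $d_1=M+1$, and $\theta^*=2/M$. The precision needed for the full gain can thus be arbitrarily small. \hfill$\lozenge$
\end{example}

Reversing all links exchanges the two regimes and preserves $d_0$ and $d_1$. One might therefore expect the mirror image of \eqref{eq:main} to hold in Regime II. It does not.

\begin{theorem}\label{thm:2}
In Regime II, $d_\Sigma(0)=d_0$ and
\begin{equation}\label{eq:basic}
d_0+\theta(d_1-d_0)\le d_\Sigma(\theta)\le d_1.
\end{equation}
Moreover, for $\theta>0$, with $r=\lceil1/\theta\rceil$ and $N=N_1+M_2$,
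\begin{equation}\label{eq:many}
\min\Big\{M_1,\;N-\frac{2N^2}{\lfloor N_2^{1/r}\rfloor}\Big\}\le d_\Sigma(\theta)\le N-\frac{1-(r-1)\theta}{4r^2}\,N_2^{-1/r}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:p2}.
\end{IEEEproof}

\begin{remark}[Users Can Replace Precision]
Fix $\theta>0$ in Regime II. If $M_1<N$, then $d_\Sigma(\theta)=d_1=M_1$ as soon as $N_2\ge(2N^2)^r$. If $M_1\ge N$, then $d_\Sigma(\theta)=N-\Theta(N_2^{-1/r})$. In the latter case the mirror image of \eqref{eq:main} is $d_0+\theta(d_1-d_0)$, which stays bounded away from $N$ when $\theta<1$. \hfill$\lozenge$
\end{remark}

\section{Proof of Theorem \ref{thm:1}}\label{sec:p1}
We begin with converse bounds that hold for every configuration. We then explain the scheme on an example and give it in general.

\subsection{Converse}\label{sec:conv}
Consider reliable codes of length $n$. Put $b=\lceil\log Q\rceil$ and $c=\lfloor\theta b\rfloor$. Let $D$ be the uplink sum rate and $e_j$ the rate of user $(\beta,j)$, both divided by $b$, and let $E=\sum_je_j$. We use $\lesssim$ and $\approx$ for relations that hold up to terms vanishing as $n\to\infty$ and then $P\to\infty$.

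For an integer $k$, call $\dq{v}_k=\lfloor2^{k-b}v\rfloor$ the value of $v$ \emph{to depth $k$}. Depth $0$ is the level of the transmit power, and depth $b$ is the noise level. A \emph{profile} is a vector $\sigma\in[0:b]^n$, possibly random, and its size is
\[
|\sigma|=\frac1{nb}\,\mathbb E\sum_t\sigma[t].
\]
For a signal $v$, $\dq{v}_\sigma$ lists $\dq{v[t]}_{\sigma[t]}$ over all slots, entrywise if $v$ is a vector. An integer also denotes the constant profile. Abbreviate $X_\sigma=\dq{\mathbf x_\alpha}_\sigma$ and $S_\sigma=\dq{\mathbf x_\beta}_\sigma$.

Lemma \ref{lem:cut} below supplies profiles $\mathcal T=(\tau_1,\dots,\tau_{N_2})$. All other profiles and sets of slots will be functions of $\mathcal T$. Define
\[
\Hn(\cdot)=\frac1{nb}H(\,\cdot\,|\mathcal H,\mathcal G,\mathcal T),
\]
and say that $A$ \emph{determines} $B$ if $\Hn(B|A)\approx0$. Since $\mathcal T$ has at most $(b+1)^{nN_2}$ values, conditioning on it changes normalized entropies only by vanishing terms. In particular, the messages remain independent up to such terms. We use three elementary facts.

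\begin{itemize}
\item[(A)] Every scalar input or output $v$ satisfies $\Hn(\dq{v}_{\sigma'}|\dq{v}_\sigma)\le|(\sigma'-\sigma)^+|$ and $\Hn(\dq{v}_\sigma)\lesssim|\sigma|$. The first bound counts bits. The second follows because $\dq{v[t]}_0$ is an integer of bounded mean modulus, hence of bounded entropy.
\item[(B)] Signals known to depth $\sigma$ determine a slotwise linear combination of them to depth $\sigma$, provided that its coefficients $a$ are known and satisfy $\mathbb E\log(1+|a|)=O(1)$. Indeed, only $O(1+\sum|a|)$ values remain per slot. This applies to the channel matrices. It also applies to the inverses of their square submatrices, because the distance of a row from the span of the other rows has a bounded density.
\item[(C)] A receiver's noiseless output to depth $b$ determines its messages. This follows from Fano's inequality, since a noisy version of the fractional part carries $O(1)$ bits per slot.
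\end{itemize}

The next lemma says that each downlink user has a cutoff depth. It needs nothing below that depth, and it can resolve every individual uplink input down to $c$ bits above it.

\begin{lemma}\label{lem:cut}
There are profiles $\tau_j$, depending only on the messages and $\mathcal H$, such that $Y_j:=\dq{y_{\beta j}}_{\tau_j}$ determines both $W_{\beta j}$ and $X_{\rho_j}$, where $\rho_j=(\tau_j-c)^+$.
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Let $\tau=\max_j\tau_j$ and $\rho=\max_j\rho_j=(\tau-c)^+$, slot by slot. Let $\mu=\min(M_1,N_1)$ and $\lambda=\mu/N_1$.

\begin{lemma}\label{lem:ineq}
For every profile $\sigma$ and every $j$,
\begin{align}
D&\lesssim\Hn(X_\sigma)+\mu(1-|\sigma|),\label{eq:a}\\
e_j&\lesssim|\tau_j|-\tfrac1{N_1}\Hn(X_{\tau_j})-\big(1-\tfrac1{N_1}\big)\Hn(X_{\rho_j}),\label{eq:b}\\
D+E&\lesssim M_1+(M_2-M_1)^+|\tau|,\qquad E\lesssim M_2.\label{eq:c}
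\end{align}
\end{lemma}
\begin{IEEEproof}
Put $Y_\alpha=\dq{\mathbf y_\alpha}_b$. By (C),
\[
D\lesssim\Hn(Y_\alpha|W_\beta)\le\Hn(X_\sigma)+\Hn(Y_\alpha|X_\sigma,W_\beta).
\]
To bound the last term, supply the bits below depth $\sigma$ of either the $M_1$ outputs or the $N_1$ inputs. This gives \eqref{eq:a}.

By (A) and Lemma \ref{lem:cut},
\[
|\tau_j|\gtrsim\Hn(W_{\beta j},X_{\rho_j},Y_j)\approx e_j+\Hn(X_{\rho_j})+\Hn(Y_j|X_{\rho_j},W_{\beta j}).
\]
In the last term, condition further on all messages except $W_{\alpha i}$. Then $Y_j$ determines $\dq{x_{\alpha i}}_{\tau_j}$ by (B). By independence, the term is therefore $\gtrsim\Hn(\dq{x_{\alpha i}}_{\tau_j})-\Hn(\dq{x_{\alpha i}}_{\rho_j})$. Independence also gives $\Hn(X_\sigma)\approx\sum_i\Hn(\dq{x_{\alpha i}}_\sigma)$, so averaging over $i$ proves \eqref{eq:b}.

Finally, $S_\tau$ and $W_\alpha$ determine every $Y_j$ and hence $W_\beta$. Thus $E\lesssim\Hn(S_\tau)\lesssim M_2$. The vector $\mathbf x_\beta$ is a linear function of $\mathbf G_\alpha\mathbf x_\beta$ and $(M_2-M_1)^+$ of its own entries, so
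\[
E\lesssim\Hn(\dq{\mathbf G_\alpha\mathbf x_\beta}_b)+(M_2-M_1)^+|\tau|.
\]
Also $D\lesssim\Hn(Y_\alpha)-\Hn(Y_\alpha|W_\alpha)\lesssim M_1-\Hn(\dq{\mathbf G_\alpha\mathbf x_\beta}_b)$. Adding these proves \eqref{eq:c}.
\end{IEEEproof}

Insert \eqref{eq:a} with $\sigma=\tau_j$ into \eqref{eq:b} and sum over $j$. Since $|\tau_j|\le|\tau|$ and $\Hn(X_\rho)\le\sum_j\Hn(X_{\rho_j})$,
\begin{equation}\label{eq:sum}
E+\tfrac{N_2}{N_1}D\lesssim N_2\lambda+N_2(1-\lambda)|\tau|-\big(1-\tfrac1{N_1}\big)\Hn(X_\rho).
\end{equation}
In particular, $D/N_1+E/N_2\lesssim1$. Together with \eqref{eq:c}, this gives $d_\Sigma(\theta)\le d_0$ outside the two regimes, and $d_\Sigma(\theta)\le d_1$ in Regime II.

Now assume Regime I, where $\mu=M_1$ and $d_0=\max(M_1,N_2)$. Put
\[
\Gamma=M_1(1-N_2/N_1),\qquad s=|\tau|,\qquad z=|\tau|-|\rho|\le\min(\theta,s).
\]
Then $d_1=\min(M_2,N_2+\Gamma)$ and $\theta^*=(d_1-N_2)/\Gamma$. In \eqref{eq:sum}, lower the coefficient $1-1/N_1$ to $1-N_2/N_1$, and apply \eqref{eq:a} with $\sigma=\rho$. The result is
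\begin{equation}\label{eq:lp}
D+E\lesssim M_1(1-s)+N_2s+\Gamma z.
\end{equation}
Combining this with \eqref{eq:c},
\[
D+E\lesssim M_1(1-s)+\min\{d_1s,\;N_2s+\Gamma\theta\}.
\]
The right side has slope $d_1-M_1>0$ for $s<\theta/\theta^*$ and slope $N_2-M_1$ afterwards. Its maximum on $[0,1]$ is at $s=1$ if $N_2\ge M_1$, and at $s=\min(1,\theta/\theta^*)$ otherwise. In both cases the maximum is the value in \eqref{eq:main}.

\subsection{Main Idea for Achievability}
Take $(4,5,8,4)$ and $\theta=1/2$. Each uplink user sends at power $P^{1/2}$ in half of the dimensions, aligned according to the estimates. The alignment error then stays at the noise level. The uplink carries $2$ DoF, and each downlink user has room for $3/4$ DoF.

BS $\beta$ must now protect BS $\alpha$. It has one transmit direction per slot that its own users cannot see. It has two more on average that fall inside their aligned interference, and these may be used at power $P^{1/2}$. With these three directions it moves three of the four coordinates of its interference at BS $\alpha$ onto a coarse lattice, where a modulo operation removes them.

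The fourth coordinate has a residue of $1/2$ DoF modulo the lattice. BS $\beta$ sends this residue to BS $\alpha$ along the invisible direction, in the power levels above the uplink signal. The total is $2+3=5$ DoF.

\subsection{Block Schemes and Beamforming Matrices}
Our schemes act on blocks of a fixed length. In describing them, we allow the constant in $O(\cdot)$ to depend on the coefficients and noise of the block, but not on $P$ or the data. For transmitted signals it may depend only on $\mathcal H$. A receiver \emph{resolves} a quantity if it can confine it to $O(1)$ candidates.

\begin{lemma}\label{lem:block}
Suppose that a block of $T$ slots carries, for each message, an independent uniform symbol from an alphabet of size $\Theta(Q^a)$, where $a$ is a constant that may depend on the message. Suppose that, almost surely, all inputs are $O(Q)$ and each receiver resolves its symbols. Then each message achieves $a/T$ DoF.
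\end{lemma}
\begin{IEEEproof}
Fix $\epsilon>0$. Divide all inputs by a large constant, and stay silent in those blocks where $\mathcal H$ still permits an input norm above $Q$. With probability at least $1-\epsilon$, each receiver has a list of size at most a fixed constant that contains its symbol. Its mutual information is then at least $(1-\epsilon)a\log Q-O(1)$. Independent random codes across blocks achieve these rates.
\end{IEEEproof}

A $T\times a$ matrix with $a\le T$ is \emph{maximum distance separable} (MDS) if every $a$ of its rows are independent. A basis matrix of the orthogonal complement of its columns is then MDS as well. Suppose that a random matrix has independent rows, and that the entries of each row are linearly independent polynomials in variables with a joint density. Then it is almost surely MDS, since each row almost surely avoids any given proper subspace.

\begin{lemma}\label{lem:rank}
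Let $\mathbf A_1,\dots,\mathbf A_K$ be MDS matrices of sizes $T\times a_k$. Let $\mathbf F_k=\operatorname{diag}(\mathbf f_k[1],\dots,\mathbf f_k[T])$, where the vectors $\mathbf f_k[t]\in\mathbb R^M$ have a joint density and are independent of the $\mathbf A_k$. Then $[\mathbf F_1\mathbf A_1,\dots,\mathbf F_K\mathbf A_K]$ almost surely has rank $\min(MT,\sum_ka_k)$.
\end{lemma}
\begin{IEEEproof}
It suffices to exhibit one choice of the $\mathbf f_k[t]$ with this rank. Choose integers $0\le a_k'\le a_k$ that sum to the claimed rank. List the $MT$ antenna--slot pairs antenna by antenna, and give the indices $k$ consecutive runs of $a_k'$ pairs. The slots within a run are distinct. Let $\mathbf f_k[t]$ be the unit vector of the antenna assigned to $k$ in slot $t$, or zero if there is none. The assigned rows are then independent.
\end{IEEEproof}

For a large integer $q$, let $\mathbf V$ be the matrix whose row $t$ lists the monomials in the $\hat g_{ji}[t]$ with exponents in $[0:q-1]$. Define $\bar{\mathbf V}$ in the same way with exponents in $[0:q]$. These matrices have $v=q^{N_1N_2}$ and $w=(q+1)^{N_1N_2}$ columns, and $w/v\to1$. Every column of $\operatorname{diag}(\hat g_{ji}[1],\dots,\hat g_{ji}[T])\mathbf V$ is a column of $\bar{\mathbf V}$.

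For $T\ge w$, let $\mathbf U$ be a basis matrix of the orthogonal complement of $\bar{\mathbf V}$. All three matrices are almost surely MDS. We write $\bar{\mathbf G}$ and $\bar{\mathbf H}_j$ for the block diagonal extensions of $\mathbf G_\alpha$ and $\mathbf h_{\beta j}$.

\subsection{Uplink IA With Interference Forwarding}
Assume Regime I and $\theta>0$. Put $z=\min(\theta,\theta^*)$. Let $s=1$ if $N_2\ge M_1$, and $s=z/\theta^*$ otherwise. The right side of \eqref{eq:lp} then equals the value in \eqref{eq:main}, and
\begin{equation}\label{eq:feas}
z\le\min(\theta,s),\qquad\Gamma z\le(M_2-N_2)s.
\end{equation}
Take $T=\lceil v/\lambda\rceil$, so that $v\le\lambda T\le w\le T$ for large $q$. Define the amplitudes $\delta=Q^{1-s}$ and $\Delta=\delta\lceil Q^z\rceil$.

\subsubsection{Transmission}
User $(\alpha,i)$ sends $\mathbf V\mathbf c_i$, with data $\mathbf c_i\in[0:\Delta]^v$. The data of user $(\beta,j)$ are $\mathbf p_j\in[0:Q^{s-z}]^w$ and $\mathbf p_j'\in[0:Q^s]^{T-w}$.

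In the input space of BS $\beta$, define
\[
\mathcal K_0=\bigcap_j\ker\bar{\mathbf H}_j\ \subseteq\ \mathcal K_1=\bigcap_j\ker\mathbf U^\dagger\bar{\mathbf H}_j.
\]
Choose a basis of $\mathbb R^{M_1T}$ whose first $k_1$ vectors span $\bar{\mathbf G}\mathcal K_0$ and whose first $k_1+k_2$ vectors span $\bar{\mathbf G}\mathcal K_1$. Let $k_3=M_1T-k_1-k_2$. Almost surely, $k_1=T\min(M_1,M_2-N_2)$.

By the transpose of Lemma \ref{lem:rank}, the matrices $\mathbf U^\dagger\bar{\mathbf H}_j$ have joint rank $N_2(T-w)$. Together with $\bar{\mathbf G}$, they have joint rank $\min\{M_2T,M_1T+N_2(T-w)\}$. Hence
\[
k_3=\big(M_1T+N_2(T-w)-M_2T\big)^+\le T\big(\Gamma-(M_2-N_2)\big)^+.
\]
If $k_3>0$, then $M_2-N_2<\Gamma<M_1$ and so $k_1=T(M_2-N_2)$. In all cases, \eqref{eq:feas} gives $k_3z\le k_1(s-z)$. We can therefore label the $\lceil Q^z\rceil^{k_3}$ elements of $(\delta\mathbb Z/\Delta\mathbb Z)^{k_3}$ by distinct vectors in $\mathbb Z^{k_1}$ with entries $O(Q^{s-z})$.

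BS $\beta$ builds its input $\mathbf x$ in four steps. Coordinates refer to $\bar{\mathbf G}\mathbf x$ in the chosen basis.
\begin{enumerate}
\item Choose $\mathbf x=O(Q)$ with $\bar{\mathbf H}_j\mathbf x=\Delta\bar{\mathbf V}\mathbf p_j+\delta\mathbf U\mathbf p_j'$ for all $j$. This is possible since $M_2\ge N_2$.
\item Add a vector of size $O(\delta)$ that makes the last $k_3$ coordinates multiples of $\delta$. This is possible since $\bar{\mathbf G}$ is onto.
\item Add a vector in $\mathcal K_1$ of size $O(\Delta)$ that makes the middle $k_2$ coordinates multiples of $\Delta$.
\item Add a vector in $\mathcal K_0$ of size $O(Q)$ that sets the first $k_1$ coordinates to $\Delta$ times the label of the last $k_3$ coordinates modulo $\Delta$.
\end{enumerate}
Steps 3 and 4 do not change the coordinates fixed before them.

\subsubsection{Decoding}
At user $(\beta,j)$, the estimation error contributes $O(Q^{-\theta}\Delta)=O(\delta)$. This user therefore receives
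\[
\Delta\bar{\mathbf V}(\mathbf p_j+O(1))+\delta\mathbf U\mathbf p_j'+O(\delta),
\]
from which it resolves $\mathbf p_j$ and $\mathbf p_j'$.

BS $\alpha$ receives $\bar{\mathbf G}\mathbf x+O(\Delta)$. It resolves the label from the first $k_1$ coordinates. The label gives all coordinates of $\bar{\mathbf G}\mathbf x$ modulo $\Delta$, so it resolves $\bar{\mathbf G}\mathbf x$ and subtracts it. Since $N_1v\le M_1T$, the uplink data pass through a matrix of full column rank by Lemma \ref{lem:rank}, and they too are resolved.

\subsubsection{Achievable sum DoF}
By Lemma \ref{lem:block}, the scheme achieves
\[
\frac{N_1v(1-s+z)+N_2(Ts-wz)}{T}\ \longrightarrow\ M_1(1-s)+N_2s+\Gamma z\qquad(q\to\infty).
\]
This proves Theorem \ref{thm:1}.

\section{Proof of Theorem \ref{thm:2}}\label{sec:p2}
In Regime II, $\mu=N_1$ and $d_0=\max(N_1,M_2)$. The upper bound in \eqref{eq:basic} was proved in Section \ref{sec:conv}, whose notation we keep for the two converses.

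\subsection{Converse for $\theta=0$}
Here $\rho_j=\tau_j$, so $Y_j$ determines $\mathbf x_\alpha$, and hence $\mathbf h_{\beta j}\mathbf x_\beta$, to depth $\tau_j$. Let $\sigma_j[t]$ be the $M_2$th largest of $\tau_1[t],\dots,\tau_{j-1}[t]$, or zero if $j\le M_2$. By (B), $Y_1,\dots,Y_{j-1}$ determine both inputs to depth $\sigma_j$. Therefore
\[
E+\Hn(X_\tau)\lesssim\Hn(Y_1,\dots,Y_{N_2})\lesssim\sum_j|(\tau_j-\sigma_j)^+|\le M_2|\tau|.
\]
The last step holds because $\sum_j(\tau_j[t]-\sigma_j[t])^+$ is the sum of the $M_2$ largest cutoffs in slot $t$. With \eqref{eq:a}, we obtain $D+E\lesssim M_2|\tau|+N_1(1-|\tau|)\le d_0$.

\subsection{Converse for $\theta>0$}
Take any $\gamma>N-d_\Sigma(\theta)$, and consider codes along which $D+E\to d_\Sigma(\theta)$. Put $Z_\sigma=(X_\sigma,S_\sigma)$. By (B) and (C), $\Hn(Z_b)\gtrsim D+E$. Let
\[
\eta=\frac{1-(r-1)\theta}{r}>0,\qquad u_\ell=\ell(c+\lfloor\eta b\rfloor),\quad\ell\in[0:r-1],
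\]
so that $u_{r-1}\le(1-\eta)b$. Let $K_t(u)$ be the number of users with $\tau_j[t]>u$. We show that, for small $\gamma$, this number must drop sharply from each $u_\ell$ to the next, yet remain large at $u_{r-1}$.

\subsubsection{The number of users drops}
As in converses for coded caching \cite{WTP}, we average over orderings of the users. Fix a depth $u$ and an ordering. Let $\mathcal A_j$ be the set of slots in which $j$ is the first user with cutoff greater than $u$. We describe $Z_b$ by giving $Z_u$, then $Z_b$ on each $\mathcal A_j$ in order, and then the remaining bits.

When the turn of user $j$ comes, $Y_j$ is already determined outside $\mathcal A_j$. Completing it costs $\tau_j[t]-u$ bits for each $t\in\mathcal A_j$, and reveals $X_{\rho_j}$ by Lemma \ref{lem:cut}. In such a slot, we then complete $\mathbf x_\alpha$ with $N_1(b-\max(u,\rho_j[t]))$ bits, and all but one entry of $\mathbf x_\beta$ with $(M_2-1)(b-u)$ bits. The last entry is now determined to depth $\tau_j[t]$, so it needs $b-\tau_j[t]$ bits. The total for this slot is
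\[
N(b-u)-N_1(\rho_j[t]-u)^+.
\]
Take $u=u_\ell$ with $\ell\le r-2$. At least $\lfloor\eta b\rfloor$ bits are saved whenever the first user has cutoff greater than $u_{\ell+1}$. Averaging over orderings gives
\[
\eta\,\mathbb E\Big[\frac{K_t(u_{\ell+1})}{K_t(u_\ell)}\Big]\lesssim N-D-E,
\]
where $t$ is uniform on $[1:n]$ and $0/0=0$. Each of these expectations is thus eventually at most $\gamma/\eta$. By Markov's inequality, with probability at least $1/2$ all $r-1$ ratios are at most $2r\gamma/\eta$. In that event,
\begin{equation}\label{eq:kappa}
K_t(u_{r-1})\le\kappa:=N_2(2r\gamma/\eta)^{r-1}.
\end{equation}

\subsubsection{Many users must remain}
Let $\mathcal B$ be the set of slots satisfying \eqref{eq:kappa}. Let $\sigma$ equal $u_{r-1}$ on $\mathcal B$ and $b$ elsewhere, so that $1-|\sigma|\ge\eta/2$. For $\sigma'\ge\sigma$, define
\[
\phi(\sigma')=|\sigma'-\sigma|-\Hn\big(\dq{x_{\alpha1}}_{\sigma'}\,\big|\,\dq{x_{\alpha1}}_\sigma\big).
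\]
By (A), $\phi$ is nondecreasing, and $\phi(b)\lesssim1-\Hn(\dq{x_{\alpha1}}_b)\lesssim\gamma$.

Let $\mathcal B_j=\{t\in\mathcal B:\tau_j[t]>u_{r-1}\}$, and let $\sigma_j$ equal $b$ on $\mathcal B_j$ and $\sigma$ elsewhere. Since $Y_j$ determines $W_{\beta j}$,
\[
\Hn(W_{\beta j}|Z_\sigma)\approx\Hn(Y_j|Z_\sigma)-\Hn(Y_j|Z_\sigma,W_{\beta j})\lesssim\phi(\max(\tau_j,\sigma))\le\phi(\sigma_j).
\]
Here the subtracted term is bounded as in the proof of \eqref{eq:b}, by conditioning on all messages except $W_{\alpha1}$.

Next, $\sum_j\phi(\sigma_j)\le\kappa\phi(b)$, by Shearer's argument \cite{CGFS}. Indeed, for fixed $(\mathcal H,\mathcal G,\mathcal T)$, the chain rule writes $\phi(b)$ as a sum of nonnegative terms over $t\in\mathcal B$. Since conditioning reduces entropy, $\phi(\sigma_j)$ is at most the sum of those terms with $t\in\mathcal B_j$. Each slot lies in at most $\kappa$ of the sets $\mathcal B_j$.

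As $D\lesssim N_1$, we conclude that
\[
M_2-\gamma\lesssim E\lesssim\Hn(S_\sigma)+\sum_j\Hn(W_{\beta j}|Z_\sigma)\lesssim M_2|\sigma|+\kappa\gamma.
\]
Hence $(\kappa+1)\gamma\ge\eta/2$. Either $\gamma\ge\eta/4$, or $\kappa\gamma\ge\eta/4$ and so $N_2(2r\gamma/\eta)^r\ge1/2$. In both cases $\gamma\ge\eta N_2^{-1/r}/(4r)$, which is the upper bound in \eqref{eq:many}.

\subsection{Uplink IA With Power Control}
We prove the lower bound in \eqref{eq:basic}. Let $\omega=(d_1-M_2)/N_1$ and $T=\lceil w/\omega\rceil$. Then $N_2(T-w)\ge M_2T$ and $N_1v+M_2T\le M_1T$. By Lemma \ref{lem:rank}, a fixed set of $M_2T$ rows of the matrices $\mathbf U^\dagger\bar{\mathbf H}_j$ almost surely forms an invertible matrix $\boldsymbol\Phi$. Here we choose $\mathbf U$ to depend rationally on the estimates, so that each minor vanishes either identically or with probability zero.

Let $\delta=Q^y$ with $y\in\{0,1-\theta\}$. BS $\beta$ sends $\delta\boldsymbol\Phi^{-1}\mathbf p$ with $\mathbf p\in[0:Q/\delta]^{M_2T}$. User $(\alpha,i)$ sends $\delta\mathbf V\mathbf c_i+\mathbf c_i'$ with $\mathbf c_i\in[0:Q^\theta]^v$ and $\mathbf c_i'\in[0:\delta]^T$.

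After applying $\mathbf U^\dagger$, each downlink user sees its entries of $\delta\mathbf p$ with error $O(\delta)$. BS $\alpha$ resolves $\mathbf p$ and the $\mathbf c_i$ by Lemma \ref{lem:rank}. It subtracts them and then resolves the $\mathbf c_i'$, since $M_1\ge N_1$. As $q\to\infty$, the sum DoF tends to $M_2(1-y)+N_1y+\theta(d_1-M_2)$. The better choice of $y$ gives \eqref{eq:basic}.

\subsection{Layered IA With Nested User Groups}
It remains to prove the lower bound in \eqref{eq:many}. Put $k=\lfloor N_2^{1/r}\rfloor$. We may assume $k>2N$, and we serve only $k^r$ downlink users.

We split the power range into $r$ layers, each thin enough for the estimates to be accurate within it. To proceed to the next layer in a slot, a user must learn all $N$ inputs of the current layer there. Each user will do so in only a fraction $1/k$ of its current slots.

\subsubsection{A code for one layer}
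Number the transmit antennas by $m\in[1:N]$, with the uplink users first. Let $f_{jm}[t]$ be the known coefficient from antenna $m$ to user $(\beta,j)$, that is, an estimate $\hat g_{jm}[t]$ or an entry of $\mathbf h_{\beta j}[t]$. Now put $v=q^{Nk^r}$, $w=(q+1)^{Nk^r}$, and $T=kv$, with $q$ so large that $T>2Nw$.

Consider a \emph{group} of $T$ slots, divided into $k$ \emph{parts} of $v$ slots. At least $k$ users are declared \emph{active}, and each active user is assigned one part. Below, auxiliary variables are independent Gaussians known to all nodes. By Fubini's theorem they can be fixed in advance.

For $i\in[1:N+M_2]$, define modified coefficients
\[
f^{(i)}_{jm}[t]=\begin{cases}
f_{jm}[t]+1&\text{if $m=i$, user $j$ is active, and $t$ is in its part,}\\
\text{an auxiliary variable}&\text{if $i>N$ and $m>N_1$,}\\
f_{jm}[t]&\text{otherwise.}
\end{cases}
\]
Let row $t$ of $\mathbf V^{(i)}$ list the monomials in the $f^{(i)}_{jm}[t]$ with exponents in $[0:q-1]$, multiplied by an auxiliary variable $\xi_i[t]$. Define $\bar{\mathbf V}^{(i)}$ likewise, with the same $\xi_i[t]$ and exponents in $[0:q]$.

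Choose integers $a_m\in[0:T-2Nw]$ with
\[
\sum_ma_m=\min\{M_1T,\;N(T-2Nw)\}.
\]
For antenna $m$, form a matrix from the blocks $\bar{\mathbf V}^{(i)}$, taking all $i$ if $m\le N_1$ and only $i\le N$ otherwise. Append auxiliary columns until it has $T-a_m$ columns. The factors $\xi_i[t]$ make the entries of each row linearly independent polynomials, so this matrix is MDS. Let $\mathcal C_m\subseteq\mathbb R^T$ be its orthogonal complement, of dimension $a_m$.

For $\mathbf z_m\in\mathcal C_m$, put $\hat y_j[t]=\sum_mf_{jm}[t]z_m[t]$. The following hold almost surely.
\begin{itemize}
\item[(a)] \emph{For an active user $j$, all $z_m[t]$ with $t$ in its part are linear functions of $\hat{\mathbf y}_j$.} For $i\le N$, each $\mathbf z_m$ is orthogonal to $\bar{\mathbf V}^{(i)}$. Hence $\mathbf V^{(i)\dagger}$ annihilates the vector with entries $\sum_mf^{(i)}_{jm}[t]z_m[t]$. This vector is $\hat{\mathbf y}_j$ plus the restriction of $\mathbf z_i$ to the part. The $v$ rows of $\mathbf V^{(i)}$ in the part are independent, so this restriction can be solved for.

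\item[(b)] \emph{The space $\prod_{m>N_1}\mathcal C_m$ has a linear coordinate system in which each coordinate is a linear function of one active user's $\hat{\mathbf y}_j$.} Let $\mathbf A=[\mathbf V^{(N+1)},\dots,\mathbf V^{(N+M_2)}]$. The uplink signals vanish from $\mathbf A^\dagger\hat{\mathbf y}_j$. The matrix $\mathbf A$ is MDS and independent of the downlink channels. By Lemma \ref{lem:rank}, the matrices $\mathbf A^\dagger\bar{\mathbf H}_j$ of $k$ active users have joint rank $kM_2v=M_2T$. Some of their rows therefore form the required coordinates. For a given set of rows this is the nonvanishing of a polynomial, so one fixed set works almost surely.

\item[(c)] \emph{The noiseless output of BS $\alpha$ is an injective function of $(\mathbf z_1,\dots,\mathbf z_N)$.} This follows from Lemma \ref{lem:rank}, since the $\mathcal C_m$ do not depend on $\mathbf H_\alpha$ or $\mathbf G_\alpha$.
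\end{itemize}

\subsubsection{Superposition and decoding}
Index the users by $(j_1,\dots,j_r)\in[1:k]^r$, and the slots of a block by $(p_1,\dots,p_r,t')\in[1:k]^r\times[1:v]$. In layer $\ell\in[1:r]$, a group is obtained by fixing every $p_i$ with $i\ne\ell$, and its parts are indexed by $p_\ell$. A user is active in this group if $j_i=p_i$ for all $i<\ell$, and its part is $p_\ell=j_\ell$.

Let $R=Q^{1/r}$. In each group of layer $\ell$, every uplink user encodes its data as coordinates in $[0:R]$ with respect to a basis of $\mathcal C_m$. BS $\beta$ does the same with the coordinates in (b), each carrying data for the corresponding user. The entries of the resulting vectors $\mathbf z_m$ are rounded to integers and multiplied by $R^{r-\ell}$. The input is the sum of the $r$ layers, and it is $O(Q)$.

Suppose that a user has resolved and subtracted the layers before $\ell$ in all slots with $p_i=j_i$ for $i<\ell$. The subtraction is exact because the user knows the true channel. In each of its active groups, dividing the remainder by $R^{r-\ell}$ gives $\hat{\mathbf y}_j+O(1)$. Indeed, rounding, later layers, and noise contribute $O(1)$, and the estimation error contributes $O(Q^{-\theta}R)=O(1)$.

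By (b), the user resolves its data. By (a), it resolves the rounded layer $\ell$ in the slots that also have $p_\ell=j_\ell$, which continues the induction. BS $\alpha$ resolves and subtracts the layers in turn by (c). There are finitely many steps, so all lists have size $O(1)$.

Each layer carries $\sum_ma_m/(rT)$ DoF by Lemma \ref{lem:block}. As $q\to\infty$, the total tends to $\min\{M_1,N-2N^2/k\}$. This proves Theorem \ref{thm:2}.

\section{Discussion}\label{sec:disc}
\subsection{Cell Coordination}
With perfect CSI, it does not matter which of two cells operates as uplink. With imprecise CSI it does. Take one cell with one BS antenna and $K\ge2$ users, and another with two BS antennas and one user. Both orientations give $2-1/K$ DoF at $\theta=1$.

For $0<\theta<1$, operating the crowded cell as uplink gives exactly $1+\theta(1-1/K)$ DoF. Operating it as downlink gives $2-\Theta(K^{-1/\lceil1/\theta\rceil})$ DoF. For large $K$, the second choice is strictly better.

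\subsection{Open Cases}
In Regime II with $0<\theta<1$, we have not determined $d_\Sigma(\theta)$ for every $N_2$. Theorem \ref{thm:2} gives its exact value when $M_1<N_1+M_2$ and $N_2$ is large, and the order of its distance from $N_1+M_2$ when $M_1\ge N_1+M_2$. We have also kept perfect CSI on the links that touch a BS, although the scheme of Theorem \ref{thm:1} needs no knowledge of $\mathbf H_\alpha$ at the transmitters.

\section{Concluding Remarks}\label{sec:conc}
We have extended the sum DoF theorem of Jeon and Suh to arbitrary precision on the user-to-user links. Outside Regime II the result is an exact formula, which identifies the least precision that preserves the full gain. In Regime II, many downlink users compensate for any positive precision, at a rate governed by $\lceil1/\theta\rceil$.

\section*{Appendix\\Proof of Lemma \ref{lem:cut}}
Fix $j$ and $\mathcal H$. Below, $C$ denotes constants that depend only on $N_1$ and the densities. The tuple $\mathbf w$ of all messages fixes $\mathbf x_\alpha[t]$ and
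\[
\hat y[t]=\mathbf h_{\beta j}[t]\mathbf x_\beta[t]+\sum_i\hat g_{ji}[t]x_{\alpha i}[t].
\]
Define the labels $\Lambda_0[t]=\mathbf 0$ and
\[
\Lambda_k[t]=\big(\dq{\hat y[t]}_k,\dq{\mathbf x_\alpha[t]}_{k-c}\big),\qquad k\in[1:b].
\]
Call $\mathbf w$ and $\mathbf w'$ \emph{$k$-close} in slot $t$ if $k=0$, or if
\[
|\hat y[t]-\hat y'[t]|\le2^{b-k}\quad\text{and}\quad\|\mathbf x_\alpha[t]-\mathbf x_\alpha'[t]\|_\infty\le2^{b-k+c}.
\]
Their labels $\Lambda_k[t]$ then differ by at most one in each entry.

\emph{Step 1: Collision probability.} Let $k\in[0:b]$ be the largest depth at which $\mathbf w$ and $\mathbf w'$ are close in slot $t$. We claim that, over the errors in that slot,
\begin{equation}\label{eq:coll}
\Pr\big(|y_{\beta j}[t]-y'_{\beta j}[t]|<1\big)\le C2^{k-b}.
\end{equation}
We may assume $k\le b-2$. The difference of the outputs is $a+\sum_i\zeta_i$, where $a=\hat y-\hat y'$ and the terms $\zeta_i=Q^{-\theta}\tilde g_{ji}(x_{\alpha i}-x'_{\alpha i})$ are independent. Closeness fails at depth $k+1$, so one of two cases holds.

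If $|x_{\alpha i}-x'_{\alpha i}|>2^{b-k-1+c}$ for some $i$, then $\zeta_i$ has density at most $C2^{k-b}$, and \eqref{eq:coll} follows. Otherwise $|a|>2^{b-k-1}\ge2$. The event then forces $|\zeta_i|\ge|a|/(2N_1)$ for some $i$. The density of a nonzero $\zeta_i$ at $u$ is at most $C/|u|$. Conditioning on the other terms and summing over $i$ bounds the probability by $C/|a|$, which again gives \eqref{eq:coll}.

\emph{Step 2: Choice of the profile.} Let $\bar Y=\dq{y_{\beta j}}_b$, and let $p$ be the law of the message tuple given $W_{\beta j}$. For $\sigma\in[0:b]^n$, let $B_\sigma(\mathbf w)$ be the set of tuples that are $\sigma[t]$-close to $\mathbf w$ in every slot. The errors are independent across slots and of the inputs, so \eqref{eq:coll} gives
\[
\mathbb E_{\mathcal G}\,p\{\mathbf w':\bar Y(\mathbf w')=\bar Y(\mathbf w)\}\le C^n\sum_{\sigma}p(B_\sigma(\mathbf w))\,2^{-\sum_t(b-\sigma[t])}.
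\]
Let $\tau_j$ be the index of the largest of these $(b+1)^n$ terms, with ties broken in a fixed order. It depends only on $\mathbf w$ and $\mathcal H$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
H(\bar Y|W_{\beta j},\mathcal H,\mathcal G)\ge\mathbb E\big[-\log p(B_{\tau_j}(\mathbf w))\big]+nb(1-|\tau_j|)-O(n\log b).
\end{equation}

Let $\Lambda=\Lambda_{\tau_j}$. Assign to each pair $(\sigma,L)$ the $p$-probability that $\Lambda_\sigma$ differs from $L$ by at most one in every entry. These weights sum to at most $(b+1)^n3^{n(N_1+1)}$, and the weight of $(\tau_j,\Lambda)$ is at least $p(B_{\tau_j}(\mathbf w))$. Nonnegativity of relative entropy therefore gives
\[
H(\tau_j,\Lambda|W_{\beta j},\mathcal H)\le\mathbb E\big[-\log p(B_{\tau_j}(\mathbf w))\big]+O(n\log b).
\]
Together with \eqref{eq:jensen}, this yields
\begin{equation}\label{eq:lower}
\Hn(\bar Y|W_{\beta j})\gtrsim\Hn(\Lambda|W_{\beta j})+1-|\tau_j|.
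\end{equation}

\emph{Step 3: Decodability.} If $\tau_j[t]\ge1$, the label confines $y_{\beta j}[t]$ to an interval of length at most $2^{b-\tau_j[t]}(1+2\sum_i|\tilde g_{ji}[t]|)$. Values to depth zero have negligible entropy by (A). Thus $\Lambda$ determines $Y_j$. Also $\Hn(\bar Y|Y_j)\le1-|\tau_j|$. Hence
\[
\Hn(\bar Y|W_{\beta j})=\Hn(Y_j|W_{\beta j})+\Hn(\bar Y|Y_j,W_{\beta j})\lesssim\Hn(\Lambda|W_{\beta j})+1-|\tau_j|.
\]
By \eqref{eq:lower}, the bounds on both summands are tight.

Tightness of the second gives $\Hn(\bar Y|Y_j,W_{\beta j})\approx\Hn(\bar Y|Y_j)$. Equivalently, $\Hn(W_{\beta j}|Y_j)\approx\Hn(W_{\beta j}|\bar Y)$, which vanishes by (C). Tightness of the first gives $\Hn(\Lambda|Y_j,W_{\beta j})\approx0$. So $Y_j$ determines both $W_{\beta j}$ and $\Lambda$. Finally, $X_{\rho_j}$ is a function of $\tau_j$, $\Lambda$, and $X_0$, and $\Hn(X_0)\approx0$. This proves the lemma.

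\end{document}
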